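# Hilbert's seventeenth problem and the canonical commutation relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We disprove two proposed extensions of Artin's theorem to the Weyl algebra: Schmüdgen's version with a density condition on the denominator, and Hastings' conjecture, with invertibility understood on Schwartz space. For the relation $UV=\omega VU$, where $\omega$ is not a root of unity, Artin's theorem fails with arbitrary denominators.

## 1. Introduction

Artin [1] proved that a nonnegative real polynomial becomes a sum of squares after multiplication by the square of a suitable nonzero polynomial. Our subject is the corresponding question for polynomials in position and momentum. Let $\mathcal W_d$ be the Weyl algebra of differential operators on $\mathbb R^d$ with complex polynomial coefficients. It acts on the Schwartz space $\mathcal S=\mathcal S(\mathbb R^d)$, and its involution is the formal adjoint. Write $a\ge0$ if $\langle a\eta,\eta\rangle\ge0$ for all $\eta\in\mathcal S$. In this or any other $*$-algebra, call $c\neq0$ a *denominator* for $a$ if there are elements $s_j$ of the algebra with
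$$
c^*ac=s_1^*s_1+\dots+s_n^*s_n .\tag{1.1}
$$

Such an identity proves positivity only on the range of $c$. For instance, if $N$ is the number operator, the creation operator is a denominator for the indefinite element $N-1$. So a condition on $c$ is needed before (1.1) certifies that $a\geq 0$. We consider two proposals.

Schmüdgen's second version of Artin's theorem [14, §4.1] asserts that every $a\ge0$ has a denominator satisfying the following *density condition*: each vector functional $w\mapsto\langle w\psi,\psi\rangle$, $\psi\in\mathcal S$, is a pointwise limit on $\mathcal W_d$ of a net of functionals of the form
$$
f(w)=\sum_{i=1}^m\langle w\eta_i,\eta_i\rangle,\qquad \eta_i\in c\,\mathcal S.\tag{1.2}
$$
We show that this is false in $\mathcal W_1$. The counterexample is a quartic oscillator minus its ground state energy (Theorem 3.4).

Hastings [5, Conjecture 1] conjectured that every positive definite element of $\mathcal W_d$ has an invertible denominator. We take "positive definite" to mean that $\langle a\eta,\eta\rangle>0$ for $\eta\ne0$, and "invertible" to mean invertible on $\mathcal S$. With this reading the commutative statement is true. Indeed, an everywhere positive polynomial has a denominator without real zeros [15], and multiplication by such a polynomial is invertible on $\mathcal S$. We show that the conjecture is false for every $d\ge2$. The counterexample has degree six, and none of its denominators is surjective (Theorem 3.2).

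We then turn to the exponentiated relation $UV=\omega VU$, where $U,V$ are unitary and $\omega$ is not a root of unity. Here no condition on $c$ is needed. Let $E$ be the top of the spectrum of the almost Mathieu operator $H$, or of $H=U+U^*+v(V)$ for any nonconstant real trigonometric polynomial $v$. We show that *$E-H$ has no denominator at all* (Theorem 4.4).

Some questions about $\mathcal W_d$ are left undecided. Our counterexample to Hastings' conjecture is not bounded below by a positive constant, and the method does not reach elements $a\ge1$. We also do not treat unrestricted denominators, the kernel condition in Schmüdgen's first version, or the weaker conjecture in [5] that allows a different denominator for each square.

The closest earlier results are these. Woronowicz [17] showed that nonnegative elements of $\mathcal W_1$ need not be sums of squares. Schmüdgen [13] found invertible denominators for elements that are bounded below by a positive constant and have positive definite leading symbol of degree divisible by four. For $\omega=1$, Scheiderer [12] proved that every nonnegative trigonometric polynomial in two variables is itself a sum of squares; see [3] for matrix coefficients. The method of section 2 is an infinitesimal form of the familiar fact that the value of a semidefinite program is algebraic over its data (see [10]). The removal of common factors in section 4 is in the spirit of Cassels' theorem [2].

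## 2. Derivations of the Scalars

This section gives a necessary condition for the existence of a surjective denominator. It comes from differentiating (1.1) with respect to a transcendental number.

A *derivation* of $\mathbb R$ is an additive map $\delta:\mathbb R\to\mathbb R$ with $\delta(xy)=\delta(x)y+x\delta(y)$. No continuity is assumed. In characteristic zero, derivations extend over all field extensions and may be prescribed freely on a transcendence basis. Hence, if $y$ is transcendental over a subfield $K\subseteq\mathbb R$, there is a derivation which vanishes on $K$ and satisfies $\delta(y)=1$.

Extend $\delta$ to $\mathbb C$ by $\delta(x+iy)=\delta(x)+i\delta(y)$, and then to $\mathcal W_d$ by
$$
\delta\Big(\sum c_{\mu\nu}\,x^\mu\partial^\nu\Big)=\sum\delta(c_{\mu\nu})\,x^\mu\partial^\nu .
$$
Products and adjoints of the basis elements $x^\mu\partial^\nu$ are integer combinations of basis elements. Therefore
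$$
\delta(ab)=\delta(a)b+a\delta(b),\qquad\delta(a^*)=\delta(a)^*,\qquad a,b\in\mathcal W_d.\tag{2.1}
$$

Let $N_j=\frac12(x_j^2-\partial_j^2-1)$ and $N=N_1+\dots+N_d$. The Hermite functions form an orthonormal basis of joint eigenvectors of the $N_j$, whose eigenvalues run through all $d$-tuples of nonnegative integers. The norms $\|(1+N)^r\eta\|$, $r=0,1,\dots$, define the topology of $\mathcal S$. Note that $\delta(N_j)=0$.

**Proposition 2.2.** *Suppose that $a\ge0$ has a denominator $c$ with $c\,\mathcal S=\mathcal S$. Then for every derivation $\delta$ of $\mathbb R$ there are constants $C,r$ such that*
$$
|\langle\delta(a)\eta,\eta\rangle|\le C\,\|(1+N)^r\eta\|\,\langle a\eta,\eta\rangle^{1/2},\qquad\eta\in\mathcal S.
$$

*Proof.* Apply $\delta$ to (1.1). By (2.1),
$$
c^*\delta(a)c=\sum_j\big(\delta(s_j)^*s_j+s_j^*\delta(s_j)\big)-\delta(c)^*ac-c^*a\,\delta(c).
$$
Thus for $\xi\in\mathcal S$ and $\eta=c\xi$,
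$$
\langle\delta(a)\eta,\eta\rangle=2\operatorname{Re}\sum_j\langle\delta(s_j)\xi,s_j\xi\rangle-2\operatorname{Re}\langle a\,\delta(c)\xi,\eta\rangle .
$$
From (1.1) we also have $\sum_j\|s_j\xi\|^2=\langle a\eta,\eta\rangle$. Apply the Schwarz inequality to the sum, and the Schwarz inequality for the nonnegative form of $a$ to the last term. The result is
$$
|\langle\delta(a)\eta,\eta\rangle|\le\sigma(\xi)\,\langle a\eta,\eta\rangle^{1/2},
$$
where
$$
\sigma(\xi)=2\Big(\sum_j\|\delta(s_j)\xi\|^2\Big)^{1/2}+2\langle a\,\delta(c)\xi,\delta(c)\xi\rangle^{1/2}.
$$
This is a continuous seminorm on $\mathcal S$, because $\delta(s_j)$ and $\delta(c)$ belong to $\mathcal W_d$. Since $c$ is a continuous surjection of Fréchet spaces, it is open. So $\eta\mapsto\inf\{\sigma(\xi):c\xi=\eta\}$ is also a continuous seminorm, and it is therefore dominated by some $C\|(1+N)^r\eta\|$. ∎

## 3. Counterexamples in the Weyl Algebra

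We begin with Hastings' conjecture. We need a number that is very well approximated by rationals from below and badly approximated from above.

Define a continued fraction $\alpha=[0;b_1,b_2,\dots]$, with convergents $p_k/q_k$ starting from $p_0/q_0=0/1$, by the recursion
$$
b_{k+1}=q_k^{\,k}\quad(k\text{ even}),\qquad b_{k+1}=1\quad(k\text{ odd}).
$$
We use three standard facts [7]. The even convergents lie below $\alpha$ and the odd ones above. Every fraction $m/n$ with $|\alpha-m/n|<1/(2n^2)$ equals a convergent. Finally,
$$
\frac1{q_k+q_{k+1}}<|p_k-\alpha q_k|<\frac1{q_{k+1}} .
$$
For our $\alpha$ we have $q_{k+1}\ge q_k^{k+1}$ when $k$ is even, and $q_{k+1}\le2q_k$ when $k$ is odd. Hence
$$
0<\alpha q_k-p_k<q_k^{-k-1}\quad(k\text{ even}),\qquad p_k-\alpha q_k>\frac1{3q_k}\quad(k\text{ odd}).\tag{3.1}
$$
In particular, $\alpha$ is transcendental by Liouville's theorem.

**Theorem 3.2.** *Let $d\ge2$, and put*
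$$
L=N_1-\alpha(N_2+1),\qquad a=3(N_2+1)L^2-L.
$$
*Then $a$ is diagonal in the Hermite basis and all its eigenvalues are positive. No denominator of $a$ maps $\mathcal S$ onto $\mathcal S$.*

*Proof.* Consider a Hermite function on which $N_1=m\ge0$ and $N_2+1=n\ge1$. The eigenvalue of $a$ is
$$
\ell(3n\ell-1),\qquad\ell=m-\alpha n\neq0 .
$$
It is positive unless $0<\ell\le1/(3n)$. In that case $0<m/n-\alpha<1/(2n^2)$, so $(m,n)=(jp_k,jq_k)$ with $j\ge1$ and $k$ odd. But then (3.1) gives $3n\ell=3j^2q_k(p_k-\alpha q_k)>1$, a contradiction. This proves the first assertion.

Choose a derivation with $\delta(\alpha)=1$. Then $\delta(L)=-(N_2+1)$, and
$$
\delta(a)=(N_2+1)\big(1-6(N_2+1)L\big).
$$
For even $k$, let $\eta_k$ be the normalized Hermite function with $m=p_k$, $n=q_k$, and $N_j=0$ for $j>2$. Here $-q_k^{-k-1}<\ell<0$ and $p_k\le q_k$. Consequently
$$
\langle\delta(a)\eta_k,\eta_k\rangle\ge1,\qquad\langle a\eta_k,\eta_k\rangle\le4q_k^{-k-1},\qquad\|(1+N)^r\eta_k\|\le(2q_k)^r .
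$$
If $a$ had a surjective denominator, Proposition 2.2 would give
$$
1\le2C\,(2q_k)^r\,q_k^{-(k+1)/2}
$$
for all even $k$. The right side tends to zero. ∎

For Schmüdgen's version we need a ground state energy that is transcendental over the coefficients of the Hamiltonian. Witten's model of supersymmetry breaking by tunnelling [16] supplies one. For $t\in\mathbb R$ put
$$
A_t=\partial+x^2-t,\qquad h_t=A_t^*A_t=-\partial^2+(x^2-t)^2-2x\in\mathcal W_1 .
$$
By the standard theory of Schrödinger operators with confining polynomial potentials, $h_t$ is essentially self-adjoint on $\mathcal S$, has compact resolvent and simple eigenvalues, and has its eigenfunctions in $\mathcal S$. Its lowest eigenvalue $E(t)$ is a real-analytic function of $t$ by the Kato–Rellich theorem (see [11, Chapters XII and XIII]).

**Lemma 3.3.** *For all but countably many $t$, the number $E(t)$ is transcendental over $\mathbb Q(t)$.*

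*Proof.* The solutions of $A_t\varphi=0$ are the multiples of $\varphi_t(x)=\exp(tx-x^3/3)$, which is not square integrable near $-\infty$. Hence $E(t)>0$.

Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Then $\chi\varphi_t\in\mathcal S$, and $A_t(\chi\varphi_t)=\chi'\varphi_t$ is bounded in norm for $t\ge0$. Integrating over $[1,2]$ gives $\|\chi\varphi_t\|\ge e^{t-8/3}$. Therefore $E(t)=O(e^{-2t})$ as $t\to+\infty$.

If the lemma were false, a single nonzero $F\in\mathbb Q[x,y]$ would satisfy $F(t,E(t))=0$ for uncountably many $t$, hence for all $t$ by analyticity. Since $E(t)\ne0$, we may divide $F$ by a power of $y$ and assume that $F(x,0)$ is a nonzero polynomial. But
$$
F(t,0)=F(t,0)-F(t,E(t))\longrightarrow0\qquad(t\to+\infty),
$$
which is impossible for a nonzero polynomial. ∎

**Theorem 3.4.** *Choose $t$ so that $E(t)$ is transcendental over $\mathbb Q(t)$, and put $a=h_t-E(t)$. Then $a\ge0$, and no denominator of $a$ in $\mathcal W_1$ satisfies the density condition. In fact, the vector functional of the ground state is never a limit of functionals (1.2).*

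*Proof.* Let $\psi$ be a normalized ground state, so that $a\psi=0$, and suppose that (1.1) holds with $c\ne0$.

We claim first that $\psi\notin c\,\mathcal S$. Choose a derivation with $\delta(t)=0$ and $\delta(E(t))=1$. Then $\delta(a)=-1$. The inequality $|\langle\delta(a)\eta,\eta\rangle|\le\sigma(\xi)\langle a\eta,\eta\rangle^{1/2}$ for $\eta=c\xi$ was obtained in the proof of Proposition 2.2 without using surjectivity. If $\psi=c\xi$, it reads $1\le0$. This proves the claim.

The subspace $c\,\mathcal S$ is closed in $\mathcal S$ (see the Appendix). So there is a continuous linear functional $u$ on $\mathcal S$ which vanishes on $c\,\mathcal S$ and has $u(\psi)=1$. Choose $w=C(1+N)^r$, with $C\ge1$, such that $|u(\eta)|\le\|w\eta\|$ for all $\eta\in\mathcal S$.

Let $\eta\in c\,\mathcal S$, and write $\eta=\beta\psi+\eta'$ with $\eta'\perp\psi$. Then $\beta=-u(\eta')$, so
$$
\|\eta\|^2=|\beta|^2+\|\eta'\|^2\le2\|w\eta'\|^2\le2\|w^2\eta'\|\,\|\eta'\| .
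$$
Since $|\beta|\le\|\eta\|\le\|w^2\eta\|$, we have $\|w^2\eta'\|\le(1+\|w^2\psi\|)\,\|w^2\eta\|$. If $\gamma>0$ is the second eigenvalue of $a$, then $\gamma\|\eta'\|^2\le\langle a\eta,\eta\rangle$. Hence there is a constant $K$ such that
$$
\|\eta\|^2\le K\,\|w^2\eta\|\,\langle a\eta,\eta\rangle^{1/2},\qquad\eta\in c\,\mathcal S.
$$
Summing and using the Schwarz inequality, we find that every functional (1.2) satisfies
$$
f(1)^2\le K^2f(w^4)\,f(a).
$$
This inequality passes to pointwise limits. The vector functional of $\psi$ violates it, since it has $f(1)=1$ and $f(a)=0$. ∎

## 4. Irrational Rotation Algebras

Let $\omega$ be a complex number of modulus one which is not a root of unity. Let $\mathcal A$ be the $*$-algebra generated by unitaries $U,V$ with $UV=\omega VU$. The monomials $U^mV^n$ form a basis of $\mathcal A$. Declaring them orthonormal and completing gives a Hilbert space $\mathcal H$, on which $\mathcal A$ acts by left multiplication. The norm closure $\overline{\mathcal A}$ of $\mathcal A$ in this representation is the irrational rotation $C^*$-algebra.

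We use one result from ring theory: $\mathcal A$ is a left and right Noetherian hereditary domain [6], [9]. Thus submodules of free modules are projective. Moreover, $\mathcal A$ satisfies both Ore conditions and has a skew field of fractions, to which the involution extends.

The following lemma is well known. We include the usual dimension count (compare [4]).

**Lemma 4.1.** *Every nonzero $c\in\mathcal A$ has dense range in $\mathcal H$.*

*Proof.* Let $P$ be the projection onto $(c\mathcal H)^\perp$. It commutes with the unitary operators of right multiplication by monomials. So $\langle Pw,w\rangle$ has the same value $\kappa$ for every monomial $w$.

Let $\mathcal E_k$ be the span of the $U^mV^n$ with $|m|,|n|\le k$, let $Q_k$ be the projection onto $\mathcal E_k$, and choose $r$ with $c\in\mathcal E_r$. The contraction $Q_kPQ_k$ vanishes on $c\,\mathcal E_{k-r}\subseteq\mathcal E_k$. This subspace has the same dimension as $\mathcal E_{k-r}$, because $\mathcal A$ is a domain. Hence
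$$
\kappa\dim\mathcal E_k=\operatorname{trace}(Q_kPQ_k)\le\dim\mathcal E_k-\dim\mathcal E_{k-r}.
$$
Letting $k\to\infty$ gives $\kappa=0$, and so $P=0$. ∎

In particular, an element of $\mathcal A$ which has a denominator is nonnegative in $\overline{\mathcal A}$. Here is the obstruction to the converse.

**Proposition 4.2.** *Let $a\in\mathcal A$ be nonzero, nonnegative, and not invertible in $\overline{\mathcal A}$. If $\mathcal Aa$ is a maximal left ideal of $\mathcal A$, then $a$ has no denominator.*

*Proof.* Suppose that (1.1) holds with $c\ne0$. Introduce the column $g=(c,s_1,\dots,s_n)^T$ and the matrix $J=\operatorname{diag}(a,-1,\dots,-1)$, with indices running from $0$ to $n$. Then $g^*Jg=0$.

We first replace $g$ by an idempotent. By the Ore condition there are $x_j,y_j\in\mathcal A$ with $x_j\ne0$ and $x_js_j=y_jc$. Define a map of right modules
$$
T:\mathcal A^{n+1}\to\mathcal A^n,\qquad(Tw)_j=x_jw_j-y_jw_0 .
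$$
Its image is projective, so its kernel is a direct summand. Let $e\in M_{n+1}(\mathcal A)$ be an idempotent with range $\ker T$. Since $Tg=0$, we have $eg=g$. Every $w\in\ker T$ equals $gc^{-1}w_0$ over the skew field of fractions. Applying this to the columns of $e$ gives $e=gc^{-1}\rho$, where $\rho$ is row $0$ of $e$. It follows that
$$
e^*Je=0 .
$$
In any representation of $\overline{\mathcal A}$, a vector $w=(w_0,\dots,w_n)$ with $ew=w$ therefore satisfies
$$
\sum_{j\ge1}\|w_j\|^2=\langle aw_0,w_0\rangle .\tag{4.3}
$$

Next we show that $\rho\rho^*$ is invertible in $\overline{\mathcal A}$. By (4.3), the map $w\mapsto w_0$ is bounded below on the closed subspace $e\mathcal H^{n+1}$. Its range, which is $\rho\mathcal H^{n+1}$, is therefore closed. This range contains $c\mathcal H$, because $\rho g=c$. By Lemma 4.1, $\rho$ is surjective. Thus $\rho\rho^*$ is invertible on $\mathcal H$, and hence in the $C^*$-algebra $\overline{\mathcal A}$.

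Since $0$ lies in the spectrum of $a\ge0$, some state of $\overline{\mathcal A}$ vanishes on $a$. Its GNS representation contains a unit vector $\psi$ with $a\psi=0$. In that representation put
$$
w=e\rho^*(\rho\rho^*)^{-1}\psi .
$$
Then $ew=w$ and $w_0=\psi$. By (4.3), $w=(\psi,0,\dots,0)$. The equation $ew=w$ now says that
$$
(1-e_{00})\psi=0,\qquad e_{j0}\psi=0\quad(j\ge1).
$$

The annihilator of $\psi$ in $\mathcal A$ is a proper left ideal containing $a$, so it equals $\mathcal Aa$. Hence $e_{00}=1-b_0a$ and $e_{j0}=b_ja$ for some $b_0,\dots,b_n\in\mathcal A$. The $(0,0)$ entry of $e^*Je=0$ reads
$$
(1-ab_0^*)\,a\,(1-b_0a)=\sum_{j\ge1}ab_j^*b_ja .
$$
Expanding, we obtain $a=aba$, where
$$
b=b_0+b_0^*-b_0^*ab_0+\sum_{j\ge1}b_j^*b_j .
$$
Since $\mathcal A$ is a domain, $ba=1$. This contradicts $a\psi=0$. ∎

It remains to find elements to which the proposition applies.

**Theorem 4.4.** *Let $v$ be a nonconstant Laurent polynomial which is real on the unit circle, and let $E$ be the largest point of the spectrum of*
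$$
H=U+U^*+v(V)
$$
*in $\overline{\mathcal A}$. Then $E-H\ge0$, but there is no nonzero $c\in\mathcal A$ for which $c^*(E-H)c$ is a sum of hermitian squares in $\mathcal A$.*

*Proof.* Put $a=E-H$. By Proposition 4.2, it suffices to show that every proper left ideal $I\supseteq\mathcal Aa$ equals $\mathcal Aa$.

Let $R=\mathbb C[V,V^{-1}]$, a principal ideal domain, and let $M=\mathcal A/I$. Modulo $\mathcal Aa$ we have
$$
U^{n+1}+U^{n-1}\equiv\big(E-v(\omega^nV)\big)U^n,\qquad n\in\mathbb Z.
$$
So the classes of $1$ and $U$ generate $\mathcal A/\mathcal Aa$ over $R$, and there are surjections of $R$-modules
$$
R^2\to\mathcal A/\mathcal Aa\to M.
$$
The $R$-torsion submodule of $M$ is invariant under $U^{\pm1}$ and has some finite dimension $l$ over $\mathbb C$. Taking determinants in $UV=\omega VU$ gives $\omega^l=1$, so $l=0$. Thus $M$ is free over $R$, of rank one or two. If the rank is two, the composite surjection $R^2\to M$ is injective, and $I=\mathcal Aa$.

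Suppose that the rank is one. Identify $M$ with $\mathbb C[z,z^{-1}]$, with $V$ acting as multiplication by $z$. The commutation relation gives $(Uf)(z)=u(z)f(\omega z)$ for some Laurent polynomial $u$. Since $U$ is surjective, $u=\beta z^k$ with $\beta\ne0$ and $k\in\mathbb Z$. Let $f\ne0$ be the class of $1\in\mathcal A$. The equation $af=0$ becomes
$$
\beta z^kf(\omega z)+\beta^{-1}\omega^kz^{-k}f(\omega^{-1}z)+(v(z)-E)f(z)=0 .
$$

Write $v(z)=\sum_{|j|\le r}v_jz^j$, where $r\ge1$ and $v_{-r}=\overline{v_r}\ne0$. Let $m\le m'$ be the lowest and highest exponents occurring in $f$. The highest exponents of the three terms above are $m'+k$, $m'-k$ and $m'+r$. The largest must occur at least twice, so $k=\pm r$. Comparing the highest and the lowest coefficients gives
$$
\begin{aligned}
\beta\omega^{m'}&=-v_r,&\beta^{-1}\omega^{r-m}&=-\overline{v_r},&&\text{if }k=r,\\
\beta^{-1}\omega^{-r-m'}&=-v_r,&\beta\omega^{m}&=-\overline{v_r},&&\text{if }k=-r.
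\end{aligned}
$$
In either case, multiplying the two equations yields
$$
\omega^{\pm(m'-m+r)}=|v_r|^2 .
$$
The left side has modulus one and the right side is positive, so both equal $1$. Since $m'-m+r\ge1$, this makes $\omega$ a root of unity, contrary to hypothesis. ∎

*Remarks.* By the Ore condition, finitely many fractions have a common denominator. Theorem 4.4 therefore says that $E-H$ is not a sum of hermitian squares in the skew field of fractions of $\mathcal A$.

The failure occurs exactly at the edge of the spectrum. For $E'>E$, the element $E'-H$ is a sum of hermitian squares in $\mathcal A$ itself, by the Archimedean Positivstellensatz [14, §5]. So sum of squares certificates approximate $E$ arbitrarily well from above, and none attains it.

## Appendix: Closed Range

We show that every nonzero $c\in\mathcal W_1$ has closed range in $\mathcal S(\mathbb R)$. A continuous operator between Fréchet spaces whose range has finite codimension has closed range, so it suffices to prove finite codimension.

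We use Malgrange's local results [8]. Let $D\ne0$ be an ordinary differential operator with coefficients holomorphic near $0$. Then $D$ has range of finite codimension in the formal power series, and it maps the space of smooth germs that are flat at $0\in\mathbb R$ onto itself. By Borel's theorem, it follows that $D$ has range of finite codimension in the space of all smooth germs at $0$.

Let $Z$ be the finite set of real zeros of the leading coefficient of $c$, let $\Omega=\mathbb R\setminus Z$, and let $\eta\in\mathcal S$. The substitution $y=1/x$ identifies germs of Schwartz functions at $\pm\infty$ with flat germs at $y=0$. It turns $c$ into $y^{-k}D$, where $D$ has polynomial coefficients. So $c\xi=\eta$ has a solution for large $|x|$ which decreases rapidly together with all its derivatives. If $\eta$ satisfies finitely many linear conditions, the equation also has a smooth solution near each point of $Z$. Joining these solutions by cutoff functions gives $\xi\in\mathcal S$ with $\eta-c\xi\in C_c^\infty(\Omega)$. Thus $c\,\mathcal S+C_c^\infty(\Omega)$ has finite codimension in $\mathcal S$.

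On each of the finitely many components of $\Omega$, the operator $c$ is nonsingular. By variation of constants, a test function on such an interval is the image under $c$ of a test function as soon as it is orthogonal to the finite-dimensional space of solutions of $c^*u=0$ there. Hence $c\,C_c^\infty(\Omega)$ has finite codimension in $C_c^\infty(\Omega)$, and $c\,\mathcal S$ has finite codimension in $\mathcal S$.

## References

1. E. Artin, *Über die Zerlegung definiter Funktionen in Quadrate*, Abh. Math. Sem. Univ. Hamburg 5 (1927), 100–115.
2. J. W. S. Cassels, *On the representation of rational functions as sums of squares*, Acta Arith. 9 (1964), 79–82.
3. M. A. Dritschel, I. Klep, S. McCullough and J. Volčič, *Addendum to "Factoring non-negative operator valued trigonometric polynomials in two variables"*, arXiv:2608.23073.
4. G. Elek, *On the analytic zero divisor conjecture of Linnell*, Bull. London Math. Soc. 35 (2003), 236–238.
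5. M. B. Hastings, *Perturbation theory and the sum of squares*, arXiv:2205.12325.
6. V. A. Jategaonkar, *A multiplicative analog of the Weyl algebra*, Comm. Algebra 12 (1984), 1669–1688.
7. A. Ya. Khinchin, *Continued Fractions*, University of Chicago Press, 1964.
8. B. Malgrange, *Sur les points singuliers des équations différentielles*, Enseign. Math. 20 (1974), 147–176.
9. J. C. McConnell and J. J. Pettit, *Crossed products and multiplicative analogues of Weyl algebras*, J. London Math. Soc. 38 (1988), 47–55.
10. J. Nie, K. Ranestad and B. Sturmfels, *The algebraic degree of semidefinite programming*, Math. Program. 122 (2010), 379–405.
11. M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators*, Academic Press, 1978.
12. C. Scheiderer, *Sums of squares on real algebraic surfaces*, Manuscripta Math. 119 (2006), 395–410.
13. K. Schmüdgen, *A strict Positivstellensatz for the Weyl algebra*, Math. Ann. 331 (2005), 779–794.
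14. K. Schmüdgen, *Noncommutative real algebraic geometry – some basic concepts and first ideas*, in Emerging Applications of Algebraic Geometry, Springer, 2009; arXiv:0709.3170.
15. G. Stengle, *A Nullstellensatz and a Positivstellensatz in semialgebraic geometry*, Math. Ann. 207 (1974), 87–97.
16. E. Witten, *Dynamical breaking of supersymmetry*, Nuclear Phys. B 188 (1981), 513–554.
17. S. L. Woronowicz, *The quantum problem of moments I*, Rep. Math. Phys. 1 (1970), 135–145.
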